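\documentclass[12pt,reqno]{amsart}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CN}{{\mathcal N}}
\newcommand{\CT}{{\mathcal T}}
\newcommand{\CD}{{\mathcal D}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Gr}{\operatorname{Gr}}
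\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\GL}{\operatorname{GL}}

\title{Abel--Jacobi forms determine the hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The variety of lines on a hypersurface of degree $n$ in $\PP^{2n-1}$ has a
natural holomorphic $(2n-4)$-form. For $n=3$ this form is symplectic, so it has
no local invariants. We prove that for $n\ge4$ its germ at a single free line
determines the hypersurface. The same holds for the Abel--Jacobi forms on the
principal component of the space of rational curves of any degree, on every
smooth hypersurface whose degree $d$ and index $r$ satisfy $5\le r\le d$.
We deduce that a very general curve of this component is not rationally
equivalent to any other rational curve of the same degree, except possibly for
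its images under automorphisms. We also bound from below the degree of the
support of an arbitrary cycle rationally equivalent to it.
\end{abstract}
\maketitle

\section*{Introduction}

Let $Y\subset\PP^N$ be a smooth Fano hypersurface of degree $d$ and index
$r=N+1-d$. A family of curves on $Y$ with smooth base $B$ defines an
Abel--Jacobi map
$$
H^{N-2,1}(Y)\longrightarrow H^0(B,\Omega^{N-3}_B),
$$
and we call the forms in its image Abel--Jacobi forms. For $N\ge4$ the source
is nonzero exactly when $r\le d$, and it is one-dimensional when $r=d$. Following
\cite{KMM}, we write $Y_n$ for a hypersurface with $r=d=n$, that is, one of degree
$n$ in $\PP^{2n-1}$.

For the lines on a cubic threefold one obtains the $1$-forms on the Fano surface
studied by Clemens and Griffiths \cite{CG}. For the lines on a cubic fourfold
$Y_3$ one obtains the symplectic form of Beauville and Donagi \cite{BD}.
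De Jong and Starr \cite{dJS} considered the same $2$-form on spaces of rational
curves of higher degree. Beheshti \cite{Be} proved that the covering components
of the space of smooth rational curves are not uniruled when $4\le r\le d$;
see also \cite{BR}.

Kuznetsov, Manivel and Markushevich \cite{KMM} showed that the $(2n-4)$-form
$\alpha$ on the Fano scheme $F(Y_n)$ comes from the volume element of a
noncommutative Calabi--Yau variety. They raised the problem of finding what
replaces, for $n\ge4$, the nondegeneracy of the symplectic form. Their answer
concerns $n=4$ and is pointwise: at a general line, $\alpha$ lies in the orbit of
codimension one of $\GL_7$ in $\wedge^4\CC^7$.

By Darboux's theorem all symplectic forms of a given dimension are locally
equivalent, and the same is true of volume forms. So the local geometry of the
form carries no information about a cubic fourfold, or about a commutative
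Calabi--Yau manifold. Our main result is that for $n\ge 4$ the local geometry of
$\alpha$ determines $Y_n$ completely.

Let $R_e(Y)$ be the variety of smooth free rational curves of degree $e$ on
$Y$, and let $M_e(Y)$ be its \emph{principal component}, obtained by smoothing
chains of free lines. For $e=1$, and for all $e$ when $Y$ is general \cite{RY}, one
has $M_e(Y)=R_e(Y)$. We now list the results. They hold for every smooth $Y$ in the
stated range.

\emph{Assume first that $4\le r\le d$.}

1. For $k\le r-3$ we determine the annihilator of an Abel--Jacobi form in the
$k$-th exterior power of the tangent space of $R_e(Y)$. For lines we do so
for $k\le r-2$ (Proposition~\ref{rank}). In particular the invariant called the
$2$-rank in \cite{KMM} equals $(n-1)\binom{2n-4}{n-2}$ at every free line of
$Y_n$. For $n=4$ this is the value $18$ found there.

2. A very general $C\in M_e(Y)$ cannot be expressed through curves of much
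smaller total degree. If $C$ is rationally equivalent to a cycle
$\sum\lambda_iC_i$ with rational coefficients, the $C_i$ being of any genus, then
$$
\sum\deg C_i>\frac{r(r-3)}{d(d-1)}\,e
$$
(Theorem~\ref{support}). For $Y_n$ the constant is $1-\frac2{n-1}$.

\emph{Assume now that $5\le r\le d$ and $e$ is arbitrary, or that $4=r\le d$
and $e=1$.}

3. The germ of a nonzero Abel--Jacobi form at a point of $M_e(Y)$ determines $Y$.
More precisely, a holomorphic map from a small open subset of $M_e(Y)$ to
$R_e(Y')$ which matches Abel--Jacobi forms, even up to a variable factor, comes
from a projective isomorphism $Y\to Y'$ (Theorem~\ref{main}).

4. The map $M_e(Y)\to\CH_1(Y)$ is injective at a very general point, modulo the
finite group $\Aut(Y)$. In fact no other rational curve of degree at most $e$ has
a class proportional to that of a very general $C\in M_e(Y)$, apart possibly from
the images of $C$ under $\Aut(Y)$ (Theorem~\ref{chow}).

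Both 3 and 4 are false for the cubic fourfold: the first by Darboux's theorem,
the second because of Voisin's self-map of $F(Y_3)$ \cite{V3}. Statement 4 is an
analogue for curves on Fano hypersurfaces of the results of Voisin \cite{V1} and
Chen, Lewis and Sheng \cite{CLS} on points of very general hypersurfaces of large
degree. The condition $r\le d$ is the natural one. For $r>d$ the generalized
Bloch conjecture predicts that all curves of the same degree are rationally
equivalent up to torsion.

We do not know whether 3 and 4 hold for $r=4$ and $e\ge2$, or for the other
components of $R_e(Y)$ that a special $Y$ might have. Our methods do not address
the conjectures on derived categories and on rationality formulated in
\cite{KMM}.

The proof of 3 rests on the following observation. Two infinitesimal deformations
$u,v$ of a curve $C$ satisfy $\alpha(u,v,\cdot,\ldots,\cdot)=0$ exactly when they are
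proportional at every point of $C$. Hence the form detects which deformations fix
a point, and so it recovers the points of $C$ and then a neighborhood of $C$ in
$Y$. The passage from this neighborhood to the whole of $Y$ is modeled on the
Cartan--Fubini extension theorem of Hwang and Mok \cite{HM}; see also \cite{Hw}.
That theorem concerns minimal rational curves. We prove the version that we need
for curves of arbitrary degree.

The paper is organized as follows. In Section~\ref{forms} we define the forms and
collect three general facts about them. In Section~\ref{ranks} we compute their
annihilators. In Section~\ref{local} we reconstruct a neighborhood of a curve from
the germ of the form. Section~\ref{global} contains the extension theorem and the
proof of the main result. The applications to rational equivalence are in
Section~\ref{cycles}.

The base field is $\CC$. Throughout, $Y=\{f=0\}\subset\PP^N=\PP(V)$ is a smooth
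hypersurface with $4\le r\le d$, and we put $p=N-3$, so that $\dim Y=p+2$.
A twist $(j)$ by an integer always refers to the pullback of $\CO_{\PP^N}(j)$;
the line bundle of degree $a$ on $\PP^1$ is written $\CO_{\PP^1}(a)$. A point
is \emph{very general} if it lies outside a countable union of proper closed
subvarieties.

\section{Abel--Jacobi forms of a family of curves}\label{forms}

Fix an isomorphism $K_Y\simeq\CO_Y(-r)$, that is, a nowhere vanishing section
$\vol$ of $K_Y(r)$. Contraction with $\vol$ identifies $\CT_Y(-r)$ with
$\Omega_Y^{p+1}$. Consider the twisted normal sequence
\begin{equation}\label{normal}
0\to\CT_Y(-r)\to\CT_{\PP^N}(-r)|_Y\to\CO_Y(d-r)\to0 .
\end{equation}
By the Euler sequence, its middle term has no $H^0$ and no $H^1$. So the
coboundary map is an isomorphism
$$
S^{d-r}V^*\longrightarrow H^1(Y,\Omega^{p+1}_Y),\qquad A\longmapsto\omega_A .
$$

By a \emph{family of curves} we mean a smooth proper map $\pi:Z\to B$ with smooth
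base and connected one-dimensional fibers, together with a map $q:Z\to Y$ which is
nonconstant on the fibers. The projection
$\Omega_Z^{p+1}\to\pi^*\Omega^p_B\otimes\Omega^1_{Z/B}$ and the trace
$R^1\pi_*\Omega^1_{Z/B}\to\CO_B$ define the \emph{Abel--Jacobi form}
$$
\alpha_A=\pi_*q^*\omega_A\in H^0(B,\Omega^p_B).
$$
Its formation commutes with base change. Let $u_1,\ldots,u_p\in T_bB$. Lift $u_i$
to $\CT_Z$ locally along the fiber $Z_b$, and let $\bar u_i$ be the image of the
lift under $dq$. Then, up to a universal sign which we ignore,
\begin{equation}\label{value}
\alpha_A(u_1,\ldots,u_p)=\Tr\,\vol(q^*\omega_A,\bar u_1,\ldots,\bar u_p,dq).
\end{equation}
Here $\vol(\cdot,\bar u_1,\ldots,\bar u_p,dq)$ is a map
$q^*\CT_Y(-r)|_{Z_b}\to K_{Z_b}$ which does not depend on the lifts, and $\Tr$ is
the trace on $H^1(K_{Z_b})$.

\begin{definition}
Let $\alpha$ be a $p$-form on a vector space $H$. We denote by $\rk_k\alpha$ the
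rank of the contraction map $\wedge^kH\to\wedge^{p-k}H^*$. We call $\alpha$
\emph{decomposable} if it is a product of $p$ linear forms, the zero form
included.
\end{definition}

The function $\rk_k$ is subadditive, and $\rk_k\alpha\le\binom pk$ when $\alpha$
is decomposable.

\begin{lemma}\label{polar}
Suppose that $q^*\CO_Y(1)$ has degree $e$ on the fibers of $\pi$. Then at every
point of $B$ the form $\alpha_A$ is a sum of $(d-1)e$ decomposable forms.
\end{lemma}

\begin{proof}
Since $Y$ is smooth, the polars $\partial_vf$, $v\in V$, have no common zero. So
for general $v$ the pullback of $\partial_vf$ to $Z_b$ has $(d-1)e$ simple zeros.
The expression $\theta=A\,\partial_v/\partial_vf$ is a meromorphic section of
$q^*\CT_{\PP^N}(-r)$ on $Z_b$ which lifts $A$ in \eqref{normal}. Near a zero $z$ of
$\partial_vf$, let $\theta_z$ be the difference between $\theta$ and a holomorphic
lift of $A$. It is a section of $q^*\CT_Y(-r)$ with at most a simple pole. Up to
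sign, $q^*\omega_A|_{Z_b}$ is the class of the polar parts of the $\theta_z$. Hence
$$
\alpha_A(u_1,\ldots,u_p)=\pm\sum_z\Res_z\vol(\theta_z,\bar u_1,\ldots,\bar u_p,dq).
$$
Each summand is obtained by contracting a volume form on $T_{q(z)}Y$ with two
vectors and pulling the result back by a linear map $T_bB\to T_{q(z)}Y$. So it is
decomposable.
\end{proof}

In the next two lemmas the families are algebraic and $B$ is irreducible.

\begin{lemma}\label{noncovering}
If the fibers of $\pi$ are rational and $q$ is not dominant, then $\alpha_A$ is
decomposable at a general point of $B$.
\end{lemma}

\begin{proof}
Let $D$ be a resolution of the closure of $q(Z)$. After shrinking $B$, the map $q$
lifts to $D$. We may assume $\alpha_A\ne0$. Then $\omega_A$ has nonzero pullback to
$H^1(D,\Omega_D^{p+1})$, so $\dim D=p+1$ and $H^1(K_D)\ne0$. By Serre duality and
Hodge symmetry, $\Omega^p_D=\CT_D\otimes K_D$ has a nonzero section.

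A general curve $h:\PP^1\to D$ of the family is free, say
$h^*\CT_D=\bigoplus\CO_{\PP^1}(a_i)$ with $a_1\ge\cdots\ge a_{p+1}\ge0$, and the
section does not vanish identically along it. So $a_1\ge\sum a_i$, that is,
$a_2=\cdots=a_{p+1}=0$. The image of $dh$ lies in the first summand. Therefore the
value \eqref{value}, computed on $D$, depends only on the images of the $u_i$ in
the $p$-dimensional space $H^0(h^*\CT_D/\CO_{\PP^1}(a_1))$.
\end{proof}

We write $\overline{\CH}_1(Y)$ for the quotient of $\CH_1(Y)\otimes\QQ$ by the
line spanned by the class of a plane section. The following is a standard form of
Mumford's theorem \cite{Mu}.

\begin{lemma}\label{mumford}
Let $(Z_i,q_i)$ be finitely many families of curves over $B$, with Abel--Jacobi
forms $\alpha_A^{(i)}$, and let $\lambda_i\in\QQ$. If
$\sum\lambda_i\,q_{i*}[Z_{i,b}]=0$ in $\overline{\CH}_1(Y)$ for all $b\in B$, then
$\sum\lambda_i\alpha^{(i)}_A=0$.
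\end{lemma}

\begin{proof}
The class $z$ of $\sum\lambda_i\,q_{i*}[Z_{i,b}]$ in $\CH_1(Y)\otimes\QQ$ is
determined by its degree, so it does not depend on $b$. By the spreading principle
of Bloch and Srinivas (\cite{BS}, \cite[Theorem~10.19]{V2}), after shrinking $B$
the cycle $\sum\lambda_i(\pi_i,q_i)_*[Z_i]$ equals $B\times z$ in
$\CH(B\times Y)\otimes\QQ$. Rationally equivalent correspondences induce the same
map $H^1(Y,\Omega_Y^{p+1})\to H^0(B,\Omega_B^p)$, and $B\times z$ induces zero
because $p>0$.
\end{proof}

\section{Annihilators and ranks}\label{ranks}

A smooth rational curve $C\subset Y$ of degree $e$ is \emph{free} if its normal
bundle $\CN=\CN_{C/Y}$ is generated by global sections. This bundle has rank $p+1$
and degree $re-2$. The free curves form a smooth open subscheme $R_e(Y)$ of the
Hilbert scheme, of dimension $re+N-4$, with tangent space $H=H^0(C,\CN)$ at $C$.
The universal curve over $R_e(Y)$ is smooth over $Y$.

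Let $\nu\in H^1(C,\CN(-r))$ be the image of $\omega_A$. It is the coboundary of
$A|_C$ in the sequence
\begin{equation}\label{normalC}
0\to\CN(-r)\to\CN_{C/\PP^N}(-r)\to\CO_C(d-r)\to0 .
\end{equation}
Since $(\wedge^{p+1}\CN)(-r)=K_C$, formula \eqref{value} becomes
\begin{equation}\label{valueC}
\alpha_A(u_1,\ldots,u_p)=\Tr(\nu\wedge u_1\wedge\cdots\wedge u_p).
\end{equation}
For lines on $Y_4$ this is the formula used in \cite[Section~6]{KMM}.

The bundle $\CN_{C/\PP^N}(-1)$ is a quotient of $V\otimes\CO_C$ and has degree
$2e-2$. So its summands have nonnegative degrees adding up to $2e-2$, and
\begin{equation}\label{bound}
\text{every summand of }\wedge^j\CN_{C/\PP^N}\text{ has degree at most }(j+2)e-2 .
\end{equation}

\begin{lemma}\label{two}
The bundle $\CN$ has at least two summands of positive degree.
\end{lemma}

\begin{proof}
Each summand of $\CN$ embeds in $\CN_{C/\PP^N}$. By \eqref{bound} its degree is at
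most $3e-2$, which is less than $\deg\CN=re-2$.
\end{proof}

\begin{proposition}\label{rank}
Let $C\in R_e(Y)$ with $A|_C\ne0$. Assume that $0\le k\le r-3$, or that $e=1$ and
$k=r-2$. Then the contraction $\wedge^kH\to\wedge^{p-k}H^*$ with $\alpha_A$ has the
same kernel as the natural map $\wedge^kH\to H^0(C,\wedge^k\CN)$. In particular
$$
\rk_k\alpha_A=h^0(\wedge^k\CN)=\binom{p+1}{k}+(re-2)\binom{p}{k-1}.
$$
\end{proposition}

\begin{proof}
As $\CN$ is a sum of line bundles of nonnegative degrees on $\PP^1$, all the maps
$\wedge^jH\to H^0(\wedge^j\CN)$ are surjective. By \eqref{valueC} it is therefore
enough to prove the following: if $\xi\in H^0(\wedge^k\CN)$ and
$\Tr(\nu\wedge\xi\wedge\eta)=0$ for all $\eta\in H^0(\wedge^{p-k}\CN)$, then
$\xi=0$.

By Serre duality the hypothesis says that $\nu\wedge\xi=0$ in
$H^1((\wedge^{k+1}\CN)(-r))$. The normal sequence of $C\subset Y\subset\PP^N$ gives
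$$
0\to(\wedge^{k+1}\CN)(-r)\to(\wedge^{k+1}\CN_{C/\PP^N})(-r)
\to(\wedge^k\CN)(d-r)\to0 .
$$
If $\theta_i$ are local lifts of $A|_C$ in \eqref{normalC}, then
$\theta_i\wedge\xi$ are local lifts of $A\xi$. So $\nu\wedge\xi$ is the coboundary
of $A\xi$, and $A\xi$ lifts to a global section of the middle term. By
\eqref{bound}, the summands of the middle term have degree at most $(k+3-r)e-2$.
This number is negative under our assumptions. Hence $A\xi=0$, and so $\xi=0$.
\end{proof}

For $k=0$ the proposition says that $\alpha_A$ vanishes at $C$ only if $A|_C=0$;
the converse is clear from \eqref{valueC}. For $k=1$ it says that $\alpha_A$ has no
kernel in $H$. This case is close to the mechanism behind the non-uniruledness
results of \cite{dJS,Be}. The case $k=2$ is the one that we will use in
Section~\ref{local}.

\begin{corollary}
Let $n\ge4$. At every free line of a smooth $Y_n$ we have
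$\rk_{n-2}\alpha=(n-1)\binom{2n-4}{n-2}$. At such a line $\alpha$ is a sum of $n-1$
decomposable forms, and not of fewer.
\end{corollary}

\begin{proof}
Take $e=1$, $k=n-2$ and $p=2n-4$ in Proposition~\ref{rank}. The rank equals
$\binom{2n-4}{n-2}$ multiplied by $\bigl(2n-3+(n-2)^2\bigr)/(n-1)=n-1$. The second
assertion follows from Lemma~\ref{polar} and the subadditivity of the rank.
\end{proof}

\section{Recovering a neighborhood of the curve}\label{local}

In this section we assume that
\begin{equation}\label{range}
r\ge5,\qquad\text{or}\qquad r=4\ \text{ and }\ e=1,
\end{equation}
so that Proposition~\ref{rank} applies with $k=2$. Let $C\in R_e(Y)$ with
$A|_C\ne0$. For $u,v\in H$, write $u\perp v$ if
$\alpha_A(u,v,\cdot,\ldots,\cdot)=0$. This relation depends only on the line spanned
by $\alpha_A$ in $\wedge^pH^*$. By Proposition~\ref{rank},
\begin{equation}\label{perp}
u\perp v\quad\Longleftrightarrow\quad u\wedge v=0\ \text{ in }H^0(C,\wedge^2\CN).
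\end{equation}
Call a subspace of $H$ \emph{isotropic} if $u\perp v$ for any two of its vectors.
Put
$$
\Sigma=\{u\in H\mid u\perp v\text{ for some }v\notin\CC u\},
\qquad H_x=\{u\in H\mid u(x)=0\}\quad(x\in C).
$$
All the spaces $H_x$ have dimension $re-2$.

\begin{lemma}\label{points}
The spaces $H_x$ are exactly the maximal linear subspaces of $\Sigma$ which are not
isotropic. The map $x\mapsto H_x$ is a closed embedding $C\to\Gr(re-2,H)$.
\end{lemma}

\begin{proof}
A section $u\ne0$ lies in a unique line subbundle $\CL_u\subset\CN$, and the degree
of $\CL_u$ is the number of zeros of $u$. By \eqref{perp}, $u\perp v$ if and only
if $v\in H^0(\CL_u)$. Hence $\Sigma=\bigcup_xH_x$. By Lemma~\ref{two}, $H_x$
generates a subsheaf of rank at least two, so it is not isotropic.

Let $W\subset\Sigma$ be a linear subspace which is not isotropic. Then
$W\otimes\CO_C\to\CN$ has generic rank at least two. So $W\cap H_x$ has codimension
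at least two in $W$ for all $x$ outside a finite set $S$. The union of these spaces
has dimension less than $\dim W$. Since $W=\bigcup_x(W\cap H_x)$, we get
$W\subset H_x$ for some $x\in S$. This proves the first assertion.

Finally, $\wedge^{p+1}H\to H^0(\det\CN)$ is surjective. So the composition of
$x\mapsto H_x$ with the Pl\"ucker embedding is given by a complete linear system of
positive degree on $\PP^1$.
\end{proof}

Let $\pi:Z\to R_e(Y)$ be the universal curve and $q:Z\to Y$ the evaluation map. We
define a distribution $\CD\subset\CT_Z$ by
$$
\CD_{(C,x)}=d\pi^{-1}(H_x)=\ker dq\oplus\ker d\pi .
$$
The Lie bracket induces its Frobenius tensor $\wedge^2\CD\to\CT_Z/\CD$. The next
lemma recovers $\ker dq$ from $\CD$. Bracket arguments of this kind are a standard
tool in the work of Hwang and Mok \cite{HM,Hw}.

\begin{lemma}\label{bracket}
At every point of $Z$, the space $\ker dq$ is the only complement to $\ker d\pi$ in
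$\CD$ on which the Frobenius tensor vanishes.
\end{lemma}

\begin{proof}
Choose coordinates $(t,y)\in\CC\times\CC^{p+1}$ on $Y$ near $x$ and coordinates $s$
on $R_e(Y)$ near $C$, so that the curves are graphs $y=y(t,s)$. Then $(t,s)$ are
coordinates on $Z$. A tangent vector $u$ to $R_e(Y)$ corresponds to the normal field
$u(t)=\sum u^i\,\partial y/\partial s_i$. The distribution $\CD$ is the kernel of
the vector-valued form $\vartheta=\sum(\partial y/\partial s_i)\,ds_i$, and
$\ker dq$ is cut out in $\CD$ by $dt=0$. Up to sign, the Frobenius tensor is
$$
d\vartheta\bigl((\tau_1,u_1),(\tau_2,u_2)\bigr)=\tau_1u_2'(x)-\tau_2u_1'(x),
\qquad\tau_i\in\CC,\ u_i\in H_x,
$$
where the prime denotes the derivative in $t$.

A complement to $\ker d\pi$ has the form $\{(\lambda(u),u)\}$ with
$\lambda\in H_x^*$, and $\ker dq$ corresponds to $\lambda=0$. The tensor vanishes
on the complement if and only if $\lambda(u)v'(x)=\lambda(v)u'(x)$ for all
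$u,v\in H_x$. If $\lambda\ne0$, this forces the map $H_x\to\CN_x$, $v\mapsto v'(x)$,
to have rank at most one. But its rank is the number of summands of $\CN$ of
positive degree, which is at least two by Lemma~\ref{two}.
\end{proof}

Now let $Y'\subset\PP^N$ be a second smooth hypersurface of degree $d$. We mark the
objects attached to it with a prime. Open sets are taken in the classical topology.

\begin{proposition}\label{germ}
Assume \eqref{range}, and let $A\ne0$. Let $U\subset R_e(Y)$ be a nonempty open set
and $\varphi:U\to R_e(Y')$ a holomorphic map such that
$\varphi^*\alpha'_{A'}=c\,\alpha_A$ for a nowhere vanishing function $c$. Then there
are a nonempty open set $U_0\subset U$, a connected open set $G\subset Y$ containing
all the curves of $U_0$, and a locally biholomorphic map $\psi:G\to Y'$ which maps
each $C\in U_0$ isomorphically onto $\varphi(C)$.
\end{proposition}

\begin{proof}
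The curves of $U$ cover an open subset of $Y$. So we may shrink $U$ and assume that
$A|_C\ne0$ for all $C\in U$. Then $\alpha_A$ has no kernel, so $d\varphi$ is
injective. Since $R_e(Y)$ and $R_e(Y')$ have the same dimension, we may assume that
$\varphi$ is an isomorphism onto an open set $U'$. The form $\alpha'_{A'}$ has no
zero on $U'$, so $A'$ does not vanish identically on any curve of $U'$.

By Lemma~\ref{points}, the map $(C,x)\mapsto H_x$ embeds $Z_U=\pi^{-1}(U)$ in the
Grassmann bundle $\Gr(re-2,\CT_U)$, and its image is described in terms of the
relation $\perp$ alone. The same holds for $Z'_{U'}$. So $d\varphi$ induces a
biholomorphic map $\tilde\varphi:Z_U\to Z'_{U'}$ over $\varphi$. By construction it
takes $\CD$ to $\CD'$ and $\ker d\pi$ to $\ker d\pi'$. By Lemma~\ref{bracket} it
takes $\ker dq$ to $\ker dq'$.

Fix $C_0\in U$. The map $q$ is a submersion, and $q'\circ\tilde\varphi$ is locally
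constant on its fibers. Hence for each $x\in C_0$ there is a unique germ $\psi_x$ at
$x$ of a holomorphic map to $Y'$ such that $q'\circ\tilde\varphi=\psi_x\circ q$ near
$(C_0,x)$. By uniqueness, a representative of $\psi_x$ also represents the germs at
nearby points of $C_0$. Since $C_0$ is compact, these germs come from one holomorphic
map $\psi$ on a connected neighborhood $G$ of $C_0$. As $q'\circ\tilde\varphi$ is a
submersion and $\dim Y=\dim Y'$, we can shrink $G$ so that $\psi$ is locally
biholomorphic. The equality $q'\circ\tilde\varphi=\psi\circ q$ holds near the compact
fiber $\pi^{-1}(C_0)$. So it holds on $\pi^{-1}(U_0)$ for some neighborhood $U_0$ of
$C_0$.
\end{proof}

\section{The principal component and the extension theorem}\label{global}

We first construct $M_e(Y)$. The argument with chains of lines is well known;
compare \cite{HRS}. For $x\in Y$ we write $M_{e,x}$ for the set of curves of $M_e(Y)$
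passing through $x$.

\begin{lemma}\label{principal}
There is a component $M_e(Y)$ of $R_e(Y)$ with the following properties. For general
$x\in Y$ the variety $M_{e,x}$ is irreducible, and the tangent lines at $x$ to the
curves of any nonempty open subset of $M_{e,x}$ span $T_xY$.
\end{lemma}

\begin{proof}
Let $Y^\circ\subset Y$ be a dense Zariski open set such that all the lines meeting it
are free. The scheme $F_x\subset\PP(T_xY)$ of lines through $x$ is defined by equations
of degrees $2,\ldots,d$. For $x\in Y^\circ$ it is smooth of the expected dimension
$r-2\ge2$. So it is a complete intersection, it is irreducible, and it spans
$\PP(T_xY)$.

Let $P$ be the space of pairs $(C,x)$, where $C\subset Y$ is a connected nodal curve of
degree $e$ and arithmetic genus zero with free components, and $x$ is a smooth point of
$C$. On such a curve $\CT_Y|_C$ is generated by global sections, so
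$H^1(C,\CT_Y\otimes\CO_C(-x))=0$. It follows that the evaluation $P\to Y$ is smooth, and
that the pairs with $C$ smooth are dense in $P$.

Consider the variety of sequences $(x_0,\ell_1,x_1,\ell_2,\ldots,x_{e-1},\ell_e)$, where
$x_i\in Y^\circ$, the $\ell_i$ are lines on $Y$, and consecutive terms are incident. It
is a tower of smooth morphisms with irreducible fibers over $Y^\circ\ni x_0$. Let $K$ be
the open subset where $\bigcup\ell_i$ is a chain with nodes $x_1,\ldots,x_{e-1}$, having
$x_0$ as a smooth point. Any pair $(x_0,\ell_1)$ extends to a point of $K$. Indeed, take
$x_i\in\ell_i$ general. The lines through $x_i$ which meet one of
$\ell_1,\ldots,\ell_{i-1}$ form a family of dimension at most $1<r-2$, so they can be
avoided.

The irreducible variety $K$ maps to a single component $P_0$ of the smooth scheme $P$.
The geometric generic fiber of $P_0\to Y$ is smooth, and the Galois group permutes its
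components transitively. One of them contains the image of the geometric generic fiber of
$K\to Y$, which is irreducible. This component is Galois invariant. Hence the general
fiber of $P_0\to Y$ is irreducible. The map from this fiber to $\PP(T_xY)$ given by the
tangent line has $F_x$ in its image. So no nonempty open subset of the fiber is mapped into
a hyperplane. It remains to define $M_e(Y)$ as the component of $R_e(Y)$ whose universal
curve is dense in $P_0$.
\end{proof}

The next statement is an analytic form of the property G3 of Hironaka and Matsumura
\cite{HiM}. The normal bundle of the curve need not be ample. The estimate of
multiplicities in the proof is of the kind used by Nadel \cite{Na} to bound the degrees of
Fano manifolds.

\begin{proposition}\label{extension}
Let $G\subset Y$ be a connected open set containing a curve of $M_e(Y)$. Then every
holomorphic map $\psi:G\to\PP^N$ is the restriction of a rational map
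$Y\dashrightarrow\PP^N$.
\end{proposition}

\begin{proof}
Let $U\subset M_e(Y)$ be the nonempty open set of curves contained in $G$, and put
$m=\dim Y$. Let $\Gamma\subset Y\times\PP^N$ be the Zariski closure of the graph of $\psi$.
It is irreducible because $G$ is connected, and it dominates $Y$. We have to show that
$\Gamma\to Y$ is birational.

We first show that $\dim\Gamma=m$. The curves of $U$ cover an open subset of $Y$. So by
Lemma~\ref{principal} there are a point $x\in G$ and curves $C_1,\ldots,C_m\in U$ through
$x$ with linearly independent tangent lines. Put $\CL=\CO_G(1)\otimes\psi^*\CO_{\PP^N}(1)$
and $\kappa=\max_i\deg\CL|_{C_i}$. Let $s\in H^0(G,\CL^k)$ be nonzero, and let $\mu$ be its
multiplicity at $x$.

Suppose that $s$ vanishes to order exactly $j$ along $C_i$. Then it defines a nonzero section
of $S^j\CN_{C_i/Y}^*\otimes\CL^k$ which vanishes at $x$ to order at least $\mu-j$. Since $C_i$
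is free, the summands of this bundle have degree at most $\kappa k$. Hence
$j\ge\mu-\kappa k$. So the leading term of $s$ at $x$, a form of degree $\mu$ on $T_xY$,
vanishes to order at least $\mu-\kappa k$ along each line $T_xC_i$. Take these lines as
coordinate axes. Then every variable has exponent at most $\kappa k$ in every monomial of the
leading term, and therefore $\mu\le m\kappa k$. We conclude that
$$
\dim H^0(G,\CL^k)\le\binom{m\kappa k+m}{m}.
$$
The homogeneous coordinate ring of $\Gamma$ in the Segre embedding injects into
$\bigoplus_kH^0(G,\CL^k)$. Hence $\dim\Gamma=m$.

Let $\beta:\widetilde Y\to Y$ be the normalization of $Y$ in the function field of $\Gamma$.
Over some dense Zariski open set $Y_1\subset Y$ the varieties $\widetilde Y$ and $\Gamma$ are
isomorphic. For $C\in U$ the graph of $\psi|_C$ is an algebraic curve in $\Gamma$. So if $C$
meets $Y_1$, then $\beta$ has a section over $C$.

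Let $Z$ be the universal curve over $M_e(Y)$ and put $\widetilde Z=Z\times_Y\widetilde Y$. The
map $\widetilde Z\to\widetilde Y$ is smooth, and its general fiber is irreducible by
Lemma~\ref{principal}. So $\widetilde Z$ is normal and irreducible. The map
$\widetilde Z\to M_e(Y)$ is proper, and its fibers are the curves $\beta^{-1}(C)$. The singular
locus of $\widetilde Z$ has codimension at least two, so it does not dominate $M_e(Y)$. Hence
$\beta^{-1}(C)$ is smooth for general $C$. Since $\widetilde Z$ is irreducible, monodromy permutes
the components of $\beta^{-1}(C)$ transitively, so they all have the same degree over $C$. We can
take this general $C$ in $U$, and then one of the components is a section.

Thus the scheme $\beta^{-1}(C)$ is a disjoint union of copies of $C$, and the branch locus of
$\beta$ does not meet $C$. But $\Pic Y$ is generated by $\CO_Y(1)$, so $C$ meets every divisor. By
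purity of the branch locus, $\beta$ is \'etale. As $Y$ is simply connected, $\beta$ has degree one.
\end{proof}

\begin{theorem}\label{main}
Let $Y,Y'\subset\PP^N$ be smooth hypersurfaces of degree $d$ and index $r$. Assume that
$5\le r\le d$ and $e\ge1$, or that $4=r\le d$ and $e=1$. Let $A,A'\in S^{d-r}V^*$ be nonzero. Let
$U\subset M_e(Y)$ be a nonempty connected open set, and let $\varphi:U\to R_e(Y')$ be a holomorphic
map such that
$$
\varphi^*\alpha'_{A'}=c\,\alpha_A
$$
for a nowhere vanishing function $c$. Then there is $g\in\PGL(V)$ such that $g(Y)=Y'$ and
$\varphi(C)=g(C)$ for all $C\in U$. Moreover, $c$ is constant and $g^*A'$ is proportional to $A$.
\end{theorem}

\begin{proof}
Take $U_0$ and $\psi:G\to Y'$ from Proposition~\ref{germ}. By Proposition~\ref{extension}, $\psi$ is
given by sections $g_0,\ldots,g_N$ of some $\CO_Y(\delta)$ without a common divisor. The line bundles
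$\psi^*\CO_{Y'}(1)$ and $\CO_G(\delta)$ agree outside a subset of codimension two, hence on all of
$G$. The map $\psi$ takes a curve $C\in U_0$ of degree $e$ isomorphically to a curve of degree $e$,
so $\delta=1$. The image of $\psi$ is open in $Y'$, so it spans $\PP^N$, and the linear forms $g_i$
are independent. They define $g\in\PGL(V)$ with $g(Y)=Y'$. We have $\varphi(C)=g(C)$ on $U_0$, and
hence on $U$ by analytic continuation.

For the last assertion we may use $g$ to assume that $Y'=Y$ and that $\varphi$ is the inclusion. Then
for each $C\in U$ the Abel--Jacobi form of the polynomial $A'-c(C)A$ vanishes at $C$. By
Proposition~\ref{rank} with $k=0$, this polynomial vanishes on $C$. So the rational function $A'/A$ is
constant along the general curves of $U$. By Lemma~\ref{principal} its differential is zero, and the
assertion follows.
\end{proof}

The group $\Aut(Y)$ is finite. So in the range \eqref{range} no nonzero germ of a vector field on
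$M_e(Y)$ preserves $\alpha_A$, even up to a factor. In particular there are no local coordinates in which
$\alpha_A$ has constant coefficients.

\begin{corollary}
Let $Y,Y'$ be generic hypersurfaces of degree $n\ge4$ in $\PP^{2n-1}$, possibly equal. Then every dominant
rational map $F(Y)\dashrightarrow F(Y')$ is induced by a projective isomorphism $Y\to Y'$.
\end{corollary}

\begin{proof}
By \cite[Lemma~1.1 and Corollary~1.5]{KMM}, the Fano schemes are smooth and
$H^0(F(Y),\Omega^{2n-4})$ is spanned by $\alpha$. The pullback of $\alpha'$ is a nonzero holomorphic form,
hence a multiple of $\alpha$. Now apply Theorem~\ref{main}.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{main} uses the smoothness of $Y'$ only along the curves $\varphi(C)$. The class
$\omega_{A'}$ is defined on the smooth locus of any hypersurface. So $Y'$ may be one of the Pfaffian
hypersurfaces of \cite{KMM}, which are singular for $n\ge4$. It follows that for $n\ge4$ the form on the free
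lines of a smooth $Y_n$ is nowhere locally equivalent to the form on the free lines in the smooth locus of a
Pfaffian hypersurface.
\end{remark}

\section{Rational equivalence of curves}\label{cycles}

We will use the usual countability argument, see \cite[Chapter~10]{V2}. Fix $\lambda_1,\ldots,\lambda_s\in\QQ$.
The tuples $(C,C_1,\ldots,C_s)$ of irreducible curves with
\begin{equation}\label{relation}
[C]=\sum\lambda_i[C_i]\quad\text{in }\overline{\CH}_1(Y)
\end{equation}
form a countable union of subvarieties in a product of Chow varieties, and there are countably many choices of
the $\lambda_i$. Hence, if $C\in M_e(Y)$ is very general, any relation \eqref{relation} belongs to an irreducible
family $B_0$ of such relations which dominates $M_e(Y)$. If the $C_i$ are rational, we may take $B_0$ to consist of
relations between rational curves.

Through a general point of $B_0$ there passes a smooth irreducible locally closed subvariety $B$ which is \'etale
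over $M_e(Y)$. After shrinking $B$, the normalizations of the $C_i$ form families of curves over it. Then
Lemma~\ref{mumford} gives
\begin{equation}\label{spread}
\alpha_A=\sum\lambda_i\alpha_A^{(i)}\quad\text{on }B,\text{ for all }A .
\end{equation}

\begin{theorem}\label{support}
Let $Y$ be smooth with $4\le r\le d$, let $e\ge1$, and let $C\in M_e(Y)$ be very general. Then in any relation
\eqref{relation} we have
$$
\sum\deg C_i\ \ge\ \frac{r(r-3)e+d-r+3}{d(d-1)} .
$$
\end{theorem}

\begin{proof}
Fix $A\ne0$ and put $k=r-3$, so that $p+1-k=d$. Compare the values of $\rk_k$ on the two sides of \eqref{spread}
at a general point of $B$. Proposition~\ref{rank} and Lemma~\ref{polar} give
$$
\binom{p+1}{k}+(re-2)\binom{p}{k-1}\ \le\ (d-1)\binom pk\sum\deg C_i .
$$
The left side equals $\binom pk\bigl(p+1+(re-2)k\bigr)/d$. It remains to note that
$p+1+(re-2)k=r(r-3)e+d-r+3$.
\end{proof}

For $Y_n$ the bound is greater than $e-2e/(n-1)$. So for $e\le(n-1)/2$ it gives the optimal inequality
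$\sum\deg C_i\ge e$.

\begin{theorem}\label{chow}
Let $Y$ be smooth. Assume that $5\le r\le d$ and $e\ge1$, or that $4=r\le d$ and $e=1$. Let $C\in M_e(Y)$ be very
general. Let $C'\subset Y$ be an irreducible rational curve, possibly singular, of degree $e'\le e$, and suppose that
$[C]=\lambda[C']$ in $\overline{\CH}_1(Y)$ for some $\lambda\in\QQ$. Then $C'=g(C)$ for an automorphism $g$ of $Y$.
If $r<d$, then $C'=C$.
\end{theorem}

\begin{proof}
Take $B_0$ and $B$ as above, and write $\alpha'_A$ for the Abel--Jacobi forms of the family of the curves $C'$. Thus
$\alpha_A=\lambda\alpha_A'$ on $B$. Fix $A\ne0$ and a general point $b\in B$. By Proposition~\ref{rank}, $\alpha_A$ has
no kernel in $T_bB$. So $\lambda\ne0$, and $\alpha'_A$ has no kernel either. Since $\dim B=re+N-4>p$, the form
$\alpha'_A$ is not decomposable at $b$. By Lemma~\ref{noncovering} the curves $C'$ cover a dense subset of $Y$.
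Therefore the normalization $h:\PP^1\to Y$ of the curve over $b$ is a free map.

By \eqref{value}, the form $\alpha'_A$ at $b$ is a pullback under the deformation map
$$
T_bB\longrightarrow H^0(h^*\CT_Y)/H^0(\CT_{\PP^1}).
$$
So this map is injective. Its target has dimension $re'+N-4\le\dim B$. Hence $e'=e$, the map is bijective, and the
family contains all small deformations of $h$.

The bundle $h^*\CT_{\PP^N}(-1)$ is generated by global sections and has degree $e$. So a subsheaf of rank two of
$h^*\CT_Y$ has degree at most $3e$, which is less than $\deg h^*\CT_Y=re$. Thus $h^*\CT_Y$ has at least three summands
of positive degree. A general deformation of a free map with this property is an embedding
\cite[Theorem~II.3.14]{Ko}. After shrinking $B$, we may therefore assume that $C'\in R_e(Y)$ for all points of $B$.

Now $B$ is locally the graph of a holomorphic map $\varphi$ from an open subset of $M_e(Y)$ to $R_e(Y)$, and
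$\varphi^*\alpha_A=\lambda^{-1}\alpha_A$. By Theorem~\ref{main}, $B$ lies in the graph of some $g\in\Aut(Y)$. The union
of these finitely many graphs is closed and contains a general point of $B_0$. So it contains $B_0$, and in particular
the given pair $(C,C')$.

Finally, lift $g$ to $\GL(V)$. By the naturality of \eqref{normal} we have $g^*\alpha_A=\chi\,\alpha_{g^*A}$, where the
constant $\chi$ does not depend on $A$. The map $A\mapsto\alpha_A$ is injective, so \eqref{spread} gives
$A=\lambda\chi\,g^*A$ for all $A\in S^{d-r}V^*$. If $r<d$, this forces $g$ to be scalar. Then $B_0$ lies in the diagonal.
\end{proof}

\begin{remark}
A general $Y$ has no nontrivial automorphisms, so for such $Y$ the conclusion is $C'=C$ also when $r=d$. For special
$Y_n$ the automorphisms should not be removable from the statement. If $g$ fixes the generator of $H^{2n-3,1}(Y_n)$, then
the generalized Bloch conjecture predicts that $g$ acts trivially on $\CH_1(Y_n)\otimes\QQ$.
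\end{remark}

\end{document}
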